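# Degenerate neutrinos in the supersymmetric see-saw: the exact reach of radiative corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which neutrino spectra can be generated by one-loop renormalization group running in the supersymmetric see-saw, starting from exactly degenerate masses. The mass ratios obey an inequality that holds for any number of singlets and any textures, thresholds and CP phases. In the limit of small $\tan\beta$ it is saturated by an exactly soluble model that accommodates any mixing matrix, so the resulting criterion is necessary and sufficient. Finite charged-lepton couplings are controlled by explicit bounds. For degeneracy at the Planck scale, neutrino Yukawa couplings below $\sqrt{4\pi}$ and $y_\tau\lesssim0.6$, we find $\sum m_\nu>0.10$ eV. All oscillation data can be reproduced at $\sum m_\nu\simeq0.12$ eV, or at $0.16$ eV with three right-handed neutrinos. The DESI limit in $\Lambda$CDM therefore excludes the whole class of models. The bimaximal initial condition is excluded without using cosmology.

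## 1 Introduction

Neutrinos may be exactly degenerate at a high scale $\Lambda$ and owe their mass differences to radiative corrections. Casas, Espinosa, Ibarra and Navarro [1], following Ellis and Lola [2], studied this possibility in the MSSM. They took masses of 2 eV, a bimaximal mass matrix and degenerate right-handed neutrinos. They found that running above the see-saw scale can generate both the solar and the atmospheric splitting. Their solutions require $\sin^22\theta_{12}>0.99$, and both this value and the mass scale are now excluded.

Later work gave general equations for masses and angles [3] and treated a degenerate pair with CP violation [4]. Low-energy threshold corrections were also used to lift the degeneracy [5]. In this way Hollik [6] fitted the measured angles with a lightest mass of 0.1 eV, that is, $\sum m_\nu\simeq0.3$ eV.

The closest work to ours is that of Antusch, Kersten, Lindner, Ratz and Schmidt [7]. They derived the slopes of all neutrino parameters for general Yukawa matrices and integrated the equations numerically. Ref. [8] treats the inverse see-saw. Those slopes already show that suitable couplings can open both splittings, and we claim no novelty for that statement. To our knowledge, the set of spectra that can be reached has not been determined. Today this is the decisive question, since the allowed masses need corrections of order one, which no first-order formula describes.

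We use the following oscillation data [9]:

$$\Delta m^2_{21}=7.5\times10^{-5}\ {\rm eV}^2,\qquad \sin^2\theta_{12}=0.309,\qquad \sin^2\theta_{13}=0.022. \tag{1}$$

We take $\Delta m^2_{31}=2.51\times10^{-3}\ {\rm eV}^2$ for normal ordering (NO) and $\Delta m^2_{32}=-2.49\times10^{-3}\ {\rm eV}^2$ for inverted ordering (IO).

For $\Sigma\equiv\sum m_\nu$, DESI and CMB data give $\Sigma<0.064$ eV or less in $\Lambda$CDM, at 95% C.L. The limit relaxes to about 0.16 eV with evolving dark energy [10], although a full-shape analysis finds 0.077 eV even then [11].

Our framework is that of [1]: one-loop renormalization group equations (RGEs), tree-level matching, and the MSSM above $M_S=1$ TeV. We add any number of singlets with masses at or above $M_S$:

$$W=W_{MSSM}+N\,Y\,L\cdot H_2-\tfrac12N{\cal M}N. \tag{2}$$

The light mass matrix is ${\cal M}_\nu=\kappa\,v^2\sin^2\beta$, with $v=174$ GeV. Here $\kappa$ is the sum of $Y^T{\cal M}^{-1}Y$ and the operator left by the singlets already integrated out. Its singular values are $\kappa_1\le\kappa_2\le\kappa_3$. They are equal at $\Lambda$, where we choose a basis with $\kappa=\kappa_0{\bf 1}$. The low-energy spectrum is described by

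$$r_1=\kappa_3/\kappa_1,\qquad r_2=\kappa_3/\kappa_2. \tag{3}$$

Running below $M_S$ changes these ratios by less than $10^{-5}$ and is ignored.

Section 2 sets up the RGEs. Section 3 derives the bound and its converse. Section 4 gives examples with three singlets, and section 5 discusses other consequences.

## 2 ${\cal M}_\nu$ as a running operator

Let $t=\ln(\Lambda/\mu)/8\pi^2$, let $t_S$ be its value at $M_S$, and denote $d/dt$ by a prime. Define

$$H=Y^\dagger Y,\qquad H_e=Y_e^\dagger Y_e,\qquad P=H+H_e,\qquad \alpha=G-3y_t^2,$$

$$G=3g_2^2+\tfrac35g_1^2,\qquad G_e=3g_2^2+\tfrac95g_1^2,\qquad G_t=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2 .$$

Keeping the third family of quarks, the RGEs are [1,7]

$$Y'=-\tfrac12Y\,[3H+H_e+{\rm Tr}H-\alpha], \tag{4}$$

$$Y_e'=-\tfrac12Y_e\,[H+3H_e+{\rm Tr}H_e+3y_b^2-G_e], \tag{5}$$

$$\kappa'=-\tfrac12(P^T\kappa+\kappa P)-({\rm Tr}H-\alpha)\,\kappa . \tag{6}$$

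At a threshold, $\kappa$ is continuous and one row of $Y$ is removed. Thus $H$ decreases by a positive semidefinite matrix. In the MSSM both pieces of $\kappa$ obey the same equation, so (6) also holds between thresholds [7].

In a basis where $\kappa$ is instantaneously diagonal and positive, first-order perturbation theory gives [3,7]

$$(\ln\kappa_i)'=-P_{ii}-{\rm Tr}H+\alpha . \tag{7}$$

At a degeneracy one first diagonalizes ${\rm Re}\,P$ in the degenerate block by a real rotation. The solutions are analytic between thresholds, so level crossings affect only isolated values of $t$.

The effect of the charged leptons is measured by

$$\rho(t)=\exp\int_0^t{\rm Tr}H_e\,dt,\qquad \rho\equiv\rho(t_S). \tag{8}$$

For a pure effective operator, $H=0$, eq. (7) gives $r_1r_2\le\rho$. At $\tan\beta=5$ one has $\rho-1\sim10^{-3}$. Large splittings must then come from the singlets.

## 3 ${\cal M}_\nu$ from a general see-saw

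### 3.1 A bound from the RGEs

Let $x_1\ge x_2\ge x_3\ge0$ be the eigenvalues of $H$. Write $x_1(0)=y^2$, so that $y$ is the largest neutrino Yukawa coupling at $\Lambda$. Define

$$a_i=e^{\int_0^tx_i},\qquad h=a_1a_2a_3,\qquad E=e^{\int_0^t\alpha},\qquad s=\int_0^t\frac Eh\,dt. \tag{9}$$

Let $t_N$ correspond to the last threshold $\mu_N$, and set

$$A_i=a_i(t_N),\qquad s_N=s(t_N),\qquad T=\int_0^{t_N}E\,dt=\int_0^{s_N}h\,ds . \tag{10}$$

We first relate the $A_i$ to the masses. In any orthonormal basis $H_{11}\le x_1$ and $H_{11}+H_{22}\le x_1+x_2$ (Ky Fan's inequality [12]). Since $P_{33}\ge0$, integrating (7) gives

$$A_1\ge r_1/\rho,\qquad A_1A_2\ge r_1r_2/\rho . \tag{11}$$

The central observation is that **each $a_i^3$ is a concave function of $s$**. By (4), between thresholds

$$x_i'=-x_i\,[3x_i+\langle H_e\rangle_i+{\rm Tr}H-\alpha], \tag{12}$$

where $\langle H_e\rangle_i\ge0$ is evaluated in the corresponding eigenvector of $H$. Hence

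$$\frac{da_i^3}{ds}=\frac{3x_ia_i^3h}{E},\qquad \left(\frac{da_i^3}{ds}\right)'=-\langle H_e\rangle_i\,\frac{da_i^3}{ds}\le0 . \tag{13}$$

At a threshold no $x_i$ can increase, by Weyl's monotonicity theorem [12]. The slope can therefore only jump downwards, which proves concavity along the whole flow.

A concave function lies below its initial tangent and above its chords. For $0\le u\le1$ this means

$$y^2s_N\ge\tfrac13(A_1^3-1),\qquad a_i^3(us_N)\ge1+u(A_i^3-1). \tag{14}$$

Using $a_3\ge1$, we obtain $y^2s_N\,h(us_N)\ge\varphi(u;A_1,A_2)$, where

$$\varphi(u;p_1,p_2)=\frac{p_1^3-1}{3}\,\big[1+u(p_1^3-1)\big]^{1/3}\big[1+u(p_2^3-1)\big]^{1/3}. \tag{15}$$

For $p_1>1$ and $p_2>0$, differentiation gives

$$\frac{\partial\ln\varphi}{\partial\ln p_1}\ge3,\qquad 0\le\frac{\partial\ln\varphi}{\partial\ln p_2}=\frac{up_2^3}{1-u+up_2^3}\le1 .$$

So $\varphi$ increases with $p_1$ at fixed $p_1p_2$, and with $p_1p_2$ at fixed $p_1$. For $r_1>\rho$, eq. (11) then implies

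$$y^2s_N\,h(us_N)\ge\varphi(u;r_1/\rho,r_2). \tag{16}$$

Integrating over $u$, we find that **every see-saw model with degenerate masses at $\Lambda$ satisfies**

$$\boxed{\,y^2\,T\ \ge\ F(r_1/\rho,\ r_2),\qquad F(p_1,p_2)\equiv\int_0^1\varphi(u;p_1,p_2)\,du\,} \tag{17}$$

For $r_1\le\rho$ the inequality is trivial.

Two values of $F$ are elementary: $F(p,1)=(p^4-1)/4$ and $F(p,p)=(p^5-1)/5$. By the same monotonicity, $F(A_1,A_2)$ is at least $F(A_1,1)$ and at least $F(\sqrt{A_1A_2},\sqrt{A_1A_2})$. With (11), this gives

$$r_1\le\rho\,(1+4y^2T)^{1/4},\qquad R\equiv\sqrt{r_1r_2}\le\sqrt\rho\,(1+5y^2T)^{1/5}. \tag{18}$$

The first form is suited to IO and the second to NO. The small exponents arise because a large Yukawa coupling quickly drives itself down.

### 3.2 Exact integration and saturation of the bound

We use the familiar factorization of the running into wave-function factors [2,3]. Define $C'=-\frac12CP$ and $D'=-YY^\dagger D$, with $C(0)={\bf 1}$ and $D(0)={\bf 1}$. Substitution in (4) and (6) shows that, above the thresholds,

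$$Y=\sqrt{E/h}\;D\,Y_0\,C,\qquad \kappa=\kappa_0\,(E/h)\,C^TC, \tag{19}$$

where $Y_0=Y(\Lambda)$. The second relation holds at all scales.

Introduce $K=(CC^\dagger)^{-1}$, $Z=(D^\dagger D)^{-1}$ and $B=(C^\dagger)^{-1}H_eC^{-1}$. Then

$$\frac{dK}{ds}=Y_0^\dagger Z^{-1}Y_0+\frac hE\,B,\qquad \frac{dZ}{ds}=2\,Y_0K^{-1}Y_0^\dagger . \tag{20}$$

In this subsection we drop $H_e$ and $y_b^2$ from the anomalous dimensions. This is what we mean by the small-$\tan\beta$ limit. Eq. (20) is then solved, for any complex $Y_0$, by

$$K^{(0)}=({\bf 1}+3sY_0^\dagger Y_0)^{1/3},\qquad Z^{(0)}=({\bf 1}+3sY_0Y_0^\dagger)^{2/3}. \tag{21}$$

Now prescribe ratios $r_1,r_2$ and any mixing matrix $U$, including its phases, with columns ordered by mass. Define the *aligned model* by

$$H(\Lambda)=y^2\,{\rm diag}\Big(1,\ \frac{r_2^3-1}{r_1^3-1},\ 0\Big),\qquad Y_e(\Lambda)\propto{\rm diag}(y_e,y_\mu,y_\tau)\,U\,K_*^{1/2}, \tag{22}$$

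where $K_*={\rm diag}(r_1,r_2,1)$. Let the two strongly coupled singlets decouple when $3y^2s=r_1^3-1$.

By (21), $K=K_*$ from that scale down. Thus $\kappa\propto K_*^{-1}$ and $Y_e\propto{\rm diag}(y_e,y_\mu,y_\tau)U$. The prescribed masses and mixing are reproduced exactly, with $\kappa_0$ fixing the overall scale. Each $a_i^3$ is linear in $s$ and $a_3=1$, so (17) is an equality.

The aligned model can be realized for any $\mu_N\ge M_S$ with seven singlets. Give the two strongly coupled singlets Dirac masses with two partners that have no Yukawa coupling. These four fields do not contribute to $\kappa$. Three further singlets, with $Y\propto{\bf 1}$ and ${\cal M}\propto{\bf 1}$, supply $\kappa_0{\bf 1}$. For masses near $M_S$ their squared couplings are of order $10^{-11}$, and we omit them from $H$.

The quantity $T$ depends on the model through the running of $y_t$. We must check that a different model cannot exploit this. Let $E_g$, $E_e$, $E_t$ and $q$ be the exponentials of the integrals of $G$, $G_e$, $G_t$ and $3y_t^2$, so that $E=E_g/q$. The top RGE is

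$$(\ln y_t^2)'=G_t-6y_t^2-{\rm Tr}H-y_b^2 .$$

For $y_b=0$ it gives $y_t^2=y_t^2(\Lambda)E_t/(hq^2)$. With $\xi=\int_0^tE_g\,dt$ and $u=s/s_N$, it follows that

$$\frac{d\xi}{du}=s_Nh\,q,\qquad \frac{dq}{du}=3s_N\,y_t^2(\Lambda)\,\omega(\xi),\qquad \omega\equiv E_t/E_g . \tag{23}$$

The function $\omega$ is increasing because $G_t>G$. Each right-hand side therefore increases with the other unknown. For such systems, enlarging the right-hand sides enlarges the solution (Kamke's comparison theorem [13]).

By (11), (14) and (16), the aligned model minimizes both $s_N$ and $s_Nh(us_N)$, for every $u$. It therefore minimizes the final $\xi$, and hence $t_N$. Call its value $t_*(r_1,r_2)$.

**In the small-$\tan\beta$ limit, at given $y_t(\Lambda)$, a spectrum and a mixing matrix can arise from exact degeneracy with neutrino couplings at most $y$ if and only if**

$$t_*(r_1,r_2)\le t_S . \tag{24}$$

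Equivalently, $F(r_1,r_2)\le y^2T$, with $T$ evaluated by running the couplings (22) down to $M_S$. There is no condition on the mixing matrix.

### 3.3 Finite charged-lepton couplings

The bound (17) already includes $Y_e$. The converse needs more care, because small corrections can rotate nearly degenerate states by large angles. Let $y_\ell$ be the charged-lepton couplings at $M_S$, and define

$$\bar\rho=\exp\Big(3r_1t_S\sum_\ell y_\ell^2\Big),\qquad c=\frac1{2-\bar\rho}. \tag{25}$$

Assume $c<r_1$ and $\bar\rho^{\,3}\exp(3\int_0^{t_S} y_b^2\,dt)\le2$. For $\tan\beta\le5$ and $1.01\le r_1\le2$ both conditions hold, and $c<1.008$. We show that **the prescribed masses, mixing matrix and $y_\ell$ are reproduced exactly whenever**

$$t_*(cr_1,cr_2)\le t_S . \tag{26}$$

The proof uses two estimates and a fixed-point argument. Matrix inequalities refer to the positive semidefinite order. The strongly coupled singlets decouple together, and $K^{(0)}$ is held constant afterwards.

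The first estimate is

$$K^{(0)}\le K\le\rho(t)\,K^{(0)} . \tag{27}$$

To prove it, consider the map

$$\Psi[K](s)={\bf 1}+\int_0^sds_1\,Y_0^\dagger\Big({\bf 1}+2\int_0^{s_1}ds_2\,Y_0K^{-1}(s_2)Y_0^\dagger\Big)^{-1}Y_0 .$$

It contains two inversions, so it preserves order. It is a Volterra map, Lipschitz on $K\ge{\bf 1}$, so its iterates converge to its unique fixed point $K^{(0)}$. Since $B\ge0$, eq. (20) gives $K\ge\Psi[K]$. Iteration gives $K\ge K^{(0)}$.

For the upper bound put $\tilde K=K/\rho(t)$. From $B\le({\rm Tr}H_e)K$ we get $d\tilde K/ds\le Y_0^\dagger(\rho(t)Z)^{-1}Y_0$. Since $\rho(t)$ increases from 1, we also have $\rho(t)Z\ge{\bf 1}+2\int Y_0\tilde K^{-1}Y_0^\dagger\,ds$. Hence $\tilde K\le\Psi[\tilde K]$, and so $\tilde K\le K^{(0)}$. After decoupling, $K$ increases and $\tilde K$ decreases, so (27) persists.

For the second estimate, eq. (5) gives

$$B'=-2(C^\dagger)^{-1}H_e^2C^{-1}-({\rm Tr}H_e+3y_b^2-G_e)B .$$

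Using $0\le H_e^2\le({\rm Tr}H_e)H_e$, we obtain

$$\rho(t)^{-3}e^{-3\int_0^ty_b^2}\,B(0)\le B(t)/E_e(t)\le B(0). \tag{28}$$

Now set $B_*=K_*^{1/2}U^\dagger{\rm diag}(y_\ell^2)\,UK_*^{1/2}$. Consider the compact convex set of Hermitian pairs $(Q,J)$ with

$$0\le Q\le(\bar\rho-1)K_*,\qquad B_*\le J\le2B_* . \tag{29}$$

Let $\lambda$ be the smallest eigenvalue of $K_*-Q$, so that $2/3\le1/c\le\lambda\le1$. The matrix $K_0=(K_*-Q)/\lambda$ has eigenvalues $(k_1,k_2,1)$, with $k_i\le cr_i$ and $k_1\ge r_1/c>1$. Start the full RGEs from

$$H(\Lambda)=y^2\,\frac{K_0^3-{\bf 1}}{k_1^3-1},\qquad H_e(\Lambda)=\frac{J}{\lambda E_e(t_S)}, \tag{30}$$

and decouple the singlets at $3y^2s_N=k_1^3-1$. At that point $K^{(0)}=K_0$.

This happens at or above $M_S$. Concavity gives $a_i^3\le1+3x_i(0)s$, and therefore

$$y^2s_Nh(us_N)\le\varphi(u;cr_1,cr_2). \tag{31}$$

A nonzero $y_b$ only lowers $dq/du$. The comparison in (23) then yields $t_N\le t_*(cr_1,cr_2)\le t_S$.

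Since $K\ge{\bf 1}$, eq. (28) gives ${\rm Tr}H_e\le{\rm Tr}B\le3\,{\rm Tr}B_*\le3r_1\sum y_\ell^2$. Hence $\rho\le\bar\rho$, and (28) further gives $J/2\le\lambda B(t_S)\le J$. Together with (27), this shows that the continuous map

$$(Q,J)\ \longmapsto\ \big(\lambda[K(t_S)-K_0],\ \ B_*+J-\lambda B(t_S)\big) \tag{32}$$

sends the set (29) into itself. By Brouwer's theorem it has a fixed point.

At the fixed point $K(t_S)=K_*/\lambda$ and $B(t_S)=B_*/\lambda$. Up to a common unitary rotation of the doublets, $\kappa\propto K_*^{-1}$ and $H_e=U^\dagger{\rm diag}(y_\ell^2)U$, as required. The matrix $H(\Lambda)$ has rank at most two, so the seven-singlet realization applies.

### 3.4 Numerical values

All numbers below are hand evaluations of the formulas. We take $\Lambda=M_p=2.4\times10^{18}$ GeV, so $t_S=0.449$. The gauge couplings are

$$g_{1,2,3}^{-2}=(4.57,\ 2.45,\ 0.90)-(\tfrac{33}5,\ 1,\ -3)\,(t_S-t).$$

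For any top coupling,

$$E\le E_g=\left[\frac{g_2^2(\Lambda)}{g_2^2}\right]^3\left[\frac{g_1^2(\Lambda)}{g_1^2}\right]^{1/11}.$$

Here $E_g(t_S)=2.02$. The function $E_g$ is convex, since $E_g''/E_g=G^2-3g_2^4-\frac{99}{25}g_1^4>0$ on this range. Consequently

$$T\le\tfrac12t_N\,[1+E_g(t_N)]\le0.68 . \tag{33}$$

For NO, $R=m_3/\sqrt{m_1m_2}$. The inequalities $m_1m_2\le m_1^2+\Delta m^2_{21}/2$ and $m_1+m_2\ge2\sqrt{m_1m_2}$ give

$$\Sigma\ge(2+R)\sqrt{\frac{\Delta m_{31}^2-\Delta m^2_{21}/2}{R^2-1}}, \tag{34}$$

which decreases with $R$. For IO, $m_3^2=|\Delta m^2_{32}|/(r_1^2-1)$. With $y^2\le4\pi$, eq. (18) gives the following lower limits.

| Lowest threshold | $T\le$ | $\rho$ | $\Sigma$, NO (eV) | $\Sigma$, IO (eV) |
|---|---|---|---|---|
| $10^{14}$ GeV | 0.15 | 1 | 0.143 | 0.158 |
| $10^{10}$ GeV | 0.31 | 1 | 0.124 | 0.142 |
| 1 TeV | 0.68 | 1 | 0.109 | 0.131 |
| 1 TeV | 0.68 | 1.2 | 0.102 | 0.123 |

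The last row covers every model with ${\rm Tr}H_e\le0.4$ along the flow. For all such models,

$$\boxed{\ \Sigma>0.10\ {\rm eV\ \ (NO)},\qquad \Sigma>0.12\ {\rm eV\ \ (IO)}\ } \tag{35}$$

The conflict with DESI does not depend on where one places the perturbativity limit. A sum below 0.064 eV requires $R\gtrsim8$. By (18), this needs $y>75$.

To see how far the aligned model actually reaches, we integrate the top RGE in the standard way [14]:

$$\frac{f}{y_t^2}=\frac1{y_t^2(M_S)}-6\int_t^{t_S}f\,dt,\qquad f\equiv\frac{E_t(t)\,h(t_S)}{E_t(t_S)\,h(t)} . \tag{36}$$

For $r_1\simeq r_2$ one has $h\simeq(1+5y^2\int_0^tE)^{2/5}$. Take $y_t(M_S)=0.85$, $y^2=4\pi$ and $\mu_N=M_S$. Iterating these two relations gives $y_t(\Lambda)\simeq1.2$. At five equally spaced values of $t$ it gives $E\simeq1,\ 0.92,\ 0.90,\ 0.88,\ 0.82$. Thus

$$T\simeq0.40,\qquad R\simeq1.9,\qquad \Sigma\simeq0.12\ {\rm eV}. \tag{37}$$

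This is insensitive to the quadrature: varying $T$ from 0.3 to 0.5 moves $\Sigma$ only from 0.125 to 0.114 eV.

## 4 Ansätze with three right-handed neutrinos

The inequality (17) can also be saturated with the field content of [1]. At $\Lambda$, take

$$Y={\rm diag}(y_1,y_2,\epsilon),\qquad {\cal M}=\frac{YY^T}{\kappa_0},\qquad \frac{y_2^2}{y_1^2}=\frac{r_2^3-1}{r_1^3-1}, \tag{38}$$

with $\epsilon\sim10^{-4}$ and $Y_e$ as in (22). The third singlet has a negligible effect on the running.

The threshold is now fixed by the see-saw relation $M_i=x_i/\kappa_i$. By (19) and (21),

$$M_i(\mu_N)=\frac{y_i^2\,E(t_S)}{r_i^3\,r_1r_2\,\kappa_i(M_S)},\qquad i=1,2 . \tag{39}$$

In the examples below $M_1$ and $M_2$ differ by less than 5%. We decouple them together, as in [1], at $\mu_N=\sqrt{M_1M_2}$.

It remains to solve $y_1^2T=F(r_1,r_2)$ together with (36) and (39). We take $\tan\beta=5$ and include a factor 1.06 for the running of $\kappa$ from $M_Z$ to $M_S$. For NO we obtain:

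| $m_1$ (eV) | $\Sigma$ (eV) | $r_1$ | $r_2$ | $F$ | $E(t_S)$ | $T$ | $y_1$ | $y_2/y_1$ | $\mu_N$ (GeV) |
|---|---|---|---|---|---|---|---|---|---|
| 0.080 | 0.255 | 1.180 | 1.173 | 0.257 | 1.14 | 0.117 | 1.5 | 0.978 | $3.7\times10^{14}$ |
| 0.046 | 0.161 | 1.479 | 1.453 | 1.20 | 1.12 | 0.100 | 3.5 | 0.962 | $1.1\times10^{15}$ |

Both examples reproduce the two splittings and all three angles, for any CP phases. The second lies at the edge of perturbativity and of the weaker cosmological limit.

The smallness of $\Delta m^2_{21}/\Delta m^2_{31}$ is technically natural. For $y_1=y_2$ the neutrino sector has an $O(2)$ symmetry, and a breaking of 2–4% gives the solar splitting. The mixing angles are inputs, carried by $Y_e$.

The argument of section 3.3 restores finite $Y_e$. Complete the two strong rows of $Y$ with a row $\epsilon w^T$, where $w$ is the unit vector annihilated by $H(\Lambda)$, and keep ${\cal M}=YY^T/\kappa_0$. Since $\|Q\|<0.01\ll r_2-1$, the vector $w$ is close to $(0,0,1)$. So ${\cal M}$ is invertible and its two large masses remain close.

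To impose $\mu_N=\sqrt{M_1M_2}$, add $y^2$ as a coordinate in (32), confined to within 20% of its value in the table. Update it by subtracting $\ln(\mu_N/\sqrt{M_1M_2})$ and truncating to that interval. At either end, $\ln\mu_N$ has moved by more than 1 and $\ln M_i$ by about 0.2. The mismatch thus has opposite signs at the two ends, and it vanishes at the fixed point. By (17) and (31), $y^2T$ shifts by only a few per cent.

## 5 Other implications

**Degenerate singlets.** Eq. (21) explains the hierarchy of splittings found in [1] and extends it to all orders in the leading logarithms. In that model $Y_0=Y_\nu O$, with $O$ complex orthogonal. The eigenvalues of $O^\dagger O$ are $e^{\pm2\chi}$ and 1, and the first two eigenvectors are complex conjugates. Transposing $K^{(0)}$ therefore exchanges them. For a common threshold and $Y_e\to0$, the masses are proportional to

$$(k_+k_-)^{-1/2},\quad (k_+k_-)^{-1/2},\quad k_0^{-1}, \tag{40}$$

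where $k_\pm^3=1+3sY_\nu^2e^{\pm2\chi}$ and $k_0^3=1+3sY_\nu^2$. One pair stays exactly degenerate. It is the lighter pair, since $k_+k_-\ge k_0^2$. In the notation of [1], $\cosh\chi=\cosh a\cosh b$, and expanding (40) reproduces their first-order masses at $\epsilon_\tau=0$.

**The bimaximal initial condition.** The matrix used in [1,2] has $\kappa_{ee}(\Lambda)=0$. If we neglect $y_e$, the electron doublet is the kernel of $H_e=C^\dagger BC$. By (28) the kernel of $B$ is a fixed vector $e$, so the electron direction is $C^{-1}e$. Eq. (19) gives

$$(C^{-1}e)^T\kappa\,(C^{-1}e)\propto e^T\kappa(\Lambda)\,e=0 .$$

The zero therefore survives for any singlet sector (compare [15]). On the other hand, (35) requires $m_1>0.022$ eV for NO. Then

$$|{\cal M}_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3>6\ {\rm meV}, \tag{41}$$

and the limit for IO is larger. No model covered by (35) can connect the bimaximal degenerate matrix to the oscillation data.

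**Approximate degeneracy.** Degeneracy entered section 3.1 only through the initial values in (11). For any nonsingular initial spectrum, (17) holds with $r_i$ replaced by $r_i(M_S)/r_i(\Lambda)$, and the same replacement applies to $R$ in (18). Running can thus multiply $R$ by at most 2.34. If $\Sigma<0.064$ eV, the fundamental theory must itself supply $R(\Lambda)>3.4$.

**Corrections beyond this framework.** We can estimate two-loop effects from the anomalous dimensions of [16]. With two equal eigenvalues $x$ and no other couplings,

$$x'=-x^2\Big(5-\frac{x}{\pi^2}\Big),\qquad (\ln R)'=x\Big(1-\frac{x}{4\pi^2}\Big).$$

At $y^2=4\pi$ the new terms lower $R$ by 2–3%. This is an estimate for the extremal model, not a two-loop bound.

A finite threshold correction $\kappa\to X^T\kappa X$ changes each mass ratio by at most a factor $\|X\|^2\|X^{-1}\|^2$. Corrections of a few per cent therefore cannot bridge the gap between $R=2.34$ and $R=8$. We have not imposed limits from lepton flavour violation or non-unitarity. They may remove some of the solutions, but they cannot weaken the bound.

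## 6 Conclusions

Within one-loop running, we have determined when the observed neutrino spectrum can be a radiative effect in the supersymmetric see-saw. Inequality (17) holds for every singlet sector. At small $\tan\beta$ it is saturated and gives the necessary and sufficient condition (24). For the spectra of interest and $\tan\beta\le5$, a margin of less than 1% in the mass ratios absorbs the charged-lepton couplings.

The mechanism of [1] is not tied to eV masses or to maximal solar mixing. It reproduces all oscillation data down to $\Sigma\simeq0.12$ eV, and for $y^2\le4\pi$ and $y_\tau\lesssim0.6$ it cannot go below 0.10 eV. With exactly three singlets we have only bracketed the endpoint, between 0.10 and about 0.16 eV. A firm cosmological limit below 0.10 eV, as the $\Lambda$CDM analyses indicate, rules out Planck-scale degeneracy in all these models.
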